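# Approximating Treewidth and Other Width Parameters in One Streaming Pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an arbitrarily small loss in the exponent, how much memory is needed to approximate treewidth in one pass over a graph stream. Storing the graph decides whether its treewidth is at most $k$ in $O(kn\log n)$ bits, while the previous lower bound was $\Omega(n\log n)$. On the negative side, we prove that for every $\varepsilon>0$ there is a $\delta>0$ such that distinguishing treewidth at most $k$ from treewidth at least $k^{1+\delta}$ takes $\Omega(k^{1-\varepsilon}n)$ bits. Hence every $n^{o(1)}$-approximation needs $n^{2-o(1)}$ bits. This holds for randomized algorithms, even in the Adjacency List model. It also holds for pathwidth, treedepth, vertex integrity, rank-width and mim-width. On the positive side, the deletion distance to any proper minor-closed class has a one-pass $(2+\varepsilon)$-approximation in $O(n\log n)$ bits.

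Finally, we adapt our construction to obtain the same lower bound for Odd Cycle Transversal.

## 1 Introduction

Many graph algorithms are efficient only on inputs of small treewidth, so one would like to estimate this parameter before running them. When the graph is too large for memory, the estimate has to be made from a stream of its edges. The usual goal is one pass and $n\,\mathrm{polylog}\,n$ bits on $n$-vertex graphs. Running time is unrestricted, so NP-hardness is no obstacle.

Some structural parameters are easy to estimate in this way. A greedy matching approximates the vertex cover number within a factor of 2. Cutwidth and carving-width depend only on the sizes of edge cuts, so a streaming cut sparsifier [1] approximates them within $1+\varepsilon$.

Less is known about treewidth. Chitnis and Cormode [11] observed that $O(kn\log n)$ bits suffice to test for treewidth at most $k$, because such a graph has at most $kn$ edges. They also proved a one-pass lower bound of $\Omega(n\log n)$. This leaves a gap of a factor $k$, and we are not aware of any improvement on either side for approximation.

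There is a reason to hope that approximation removes this factor. Chekuri and Chuzhoy [10] showed that every graph of treewidth $k$ has a subgraph of maximum degree 3 and treewidth $k/\mathrm{polylog}\,k$. An approximate witness therefore always fits in $O(n\log n)$ bits. In this paper, we ask whether one pass can find such a witness, or at least estimate its width.

We consider two insertion-only models. In the Edge Arrival (EA) model, the edges arrive once each, in arbitrary order. In the Adjacency List (AL) model, the stream lists all edges at one vertex before it moves to the next vertex. Our algorithms work in the EA model, and our lower bounds hold even in the AL model.

**Our Contributions.** Our main result says that storing the graph is essentially optimal, even for polynomial approximation factors. The two cases of the theorem use parameters from opposite ends of the width hierarchy.

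**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is a $\delta>0$ such that the following holds for all sufficiently large $k$ and all $n\ge k^{1+\varepsilon}$. Any randomized one-pass algorithm in the AL model that distinguishes $n$-vertex graphs of vertex integrity at most $k$ from those of mim-width at least $k^{1+\delta}$ uses $\Omega(k^{1-\varepsilon}n)$ bits of memory.*

Every parameter between these two inherits the bound.

**Corollary 2.** *For every $\varepsilon>0$ there is a $\delta>0$ such that any randomized one-pass $n^{\delta}$-approximation of treewidth, pathwidth, treedepth, vertex integrity, rank-width or mim-width in the AL model uses $\Omega(n^{2-\varepsilon})$ bits of memory.*

In particular, the sparse witnesses of [10] cannot be found in one pass with $n^{2-\Omega(1)}$ bits. In contrast, deletion distances to sparse classes behave like the vertex cover number.

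**Theorem 3.** *Let $\mathcal H$ be a hereditary class in which every graph $H$ has at most $c|V(H)|$ edges, where $c\ge1$. For every $\varepsilon\in(0,1)$, there is a deterministic one-pass EA algorithm that uses $O((c/\varepsilon)\,n\log n)$ bits and finds a set $X$ with $G-X\in\mathcal H$ whose size is at most $2+\varepsilon$ times the minimum.*

This covers Feedback Vertex Set and deletion to any proper minor-closed class. The sparsity assumption cannot be dropped, as the class of bipartite graphs shows.

**Theorem 4.** *The lower bound of Theorem 1 also holds for distinguishing graphs that have an odd cycle transversal of size at most $k$ from graphs that have at least $k^{1+\delta}$ vertex-disjoint odd cycles.*

Our lower bounds fall short of $kn$ by a factor $k^{\varepsilon}$, and our $\delta$ is exponentially small in $1/\varepsilon$. They concern one pass only.

**Related work.** Lokshtanov et al. [17] gave one-pass algorithms with $\mathrm{poly}(k)\,n\,\mathrm{polylog}\,n$ bits for several deletion problems, including Odd Cycle Transversal. Theorem 4 shows that a nearly linear dependence on $k$ is necessary there, even for approximation. For exact $k$-vertex-connectivity, $kn$ is the right bound up to logarithmic factors [6].

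Goel, Kapralov and Khanna [14] used Ruzsa–Szemerédi graphs [22] to prove streaming lower bounds for matching. This line of work recently established that the greedy algorithm is optimal [4]. For approximation factors that grow with $n$, we need a stronger object, the *matching-contractors* that Assadi, Bernstein, Langley, Lau and Wang [3] introduced for load balancing. Our proof needs them to have nearly quadratically many edges. We build such graphs by adapting the sphere argument of Behrend [9] and Ruzsa and Szemerédi [22]. Alon, Moitra and Sudakov [2] used related geometry to obtain dense graphs with large induced matchings.

Our communication problem belongs to the Boolean Hidden Matching family [12, 13, 24], and we analyse it with the Fourier method of Gavinsky et al. [13]. Assadi, Khanna and Li [5] earlier combined a problem of this family with Ruzsa–Szemerédi graphs. We obtain a large gap by matching moments, an idea from approximate inclusion–exclusion [16] and support size estimation [21]. To reach the AL model, we replace each vertex that both players need by an edge, as Oostveen and van Leeuwen [19] do.

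## 2 Preliminaries

Graphs are simple and undirected, and logarithms have base 2. Randomized algorithms must succeed with probability at least $2/3$ on every input. Memory is the size of the state kept while the stream is read. An $\alpha$-approximation of a parameter $p$ outputs a number between $p(G)$ and $\alpha\,p(G)$. An EA algorithm can read an AL stream by ignoring one copy of each edge, so AL lower bounds also hold in the EA model.

The *vertex integrity* $\mathrm{vi}(G)$ is the minimum, over $S\subseteq V(G)$, of $|S|$ plus the number of vertices in a largest component of $G-S$.

A *branch decomposition* of $G$ is a tree of maximum degree 3 whose leaves are the vertices of $G$. Each tree edge defines a cut of $G$. The *mim-width* $\mathrm{mimw}(G)$ is the least $w$ for which there is a branch decomposition in which the bipartite graph across each of these cuts has no induced matching with more than $w$ edges [23]. We use the standard inequalities (see [20, 23])

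$$\mathrm{mimw}\le \mathrm{rw}\le \mathrm{tw}+1\le \mathrm{pw}+1\le \mathrm{td}\le \mathrm{vi},\tag{1}$$

where rw, tw, pw and td denote rank-width, treewidth, pathwidth and treedepth.

Our reductions start from the following problem. Its parameters are positive integers $\tau,g,\kappa,N,m$ with $Nm\le\kappa/2$, and two distributions $\mu_0,\mu_1$ on $\{0,1\}^m$.

> **Hidden-Or**
>
> *Input:* Alice has independent uniform strings $x^{t,i}\in\{0,1\}^\kappa$ for $t\in[\tau]$ and $i\in[g]$. Bob has a uniform index $t\in[\tau]$. Independently for each $i\in[g]$, he has a uniformly random sequence $I_{i,1},\dots,I_{i,N}$ of disjoint ordered $m$-tuples of distinct elements of $[\kappa]$. He also has the *masks* $w_{i,j}=x^{t,i}[I_{i,j}]\oplus y_{i,j}$, where the $y_{i,j}$ are independent samples from $\mu_\theta$ for an unknown $\theta\in\{0,1\}$.
>
> *Question:* After one message from Alice, Bob must determine $\theta$.

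For $f:\{0,1\}^F\to\mathbb R$ and $S\subseteq F$, let $\widehat f(S)=\mathbb E_x[f(x)(-1)^{\sum_{\ell\in S}x_\ell}]$, with $x$ uniform. We need two known results.

**Proposition 5** (Bonami's hypercontractive inequality, see [18])**.** *For every $f:\{0,1\}^F\to\mathbb R$ and $\zeta\in[0,1]$,*

$$\sum_S\zeta^{|S|}\widehat f(S)^2\le\big(\mathbb E|f|^{1+\zeta}\big)^{2/(1+\zeta)}.$$

**Proposition 6** (Expanders, see [15])**.** *There is a constant $\Delta\ge 2$ such that for every $p$ there is a $p$-vertex graph of maximum degree less than $\Delta$ in which each set $U$ of at most $p/2$ vertices has at least $|U|/\Delta$ neighbours outside $U$.*

If $s$ vertices are deleted from such a graph, then at most $4\Delta s$ of its vertices lie outside a largest remaining component. Indeed, if that component has more than $p/2$ vertices, apply the proposition to the union of the other components. Otherwise, either $s\ge p/2$ or some union of components has between $p/4$ and $p/2$ vertices. In both cases $p\le4\Delta s$.

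## 3 Upper Bounds

Table 1 compares the upper bounds of this section with our lower bounds.

| Parameter | Task | Memory (bits) | Model | Result |
|---|---|---|---|---|
| tw, pw, td, vi | at most $k$? | $O(kn\log n)$ | EA | Observation 7 |
| Distance to a proper minor-closed class | ratio $2+\varepsilon$ | $O(n\log n)$ | EA | Theorem 3 |
| mimw, rw, tw, pw, td, vi | $k$ versus $k^{1+\delta}$ | $\Omega(k^{1-\varepsilon}n)$ | AL | Theorem 1 |
| mimw, rw, tw, pw, td, vi | ratio $n^\delta$ | $\Omega(n^{2-\varepsilon})$ | AL | Corollary 2 |
| Odd cycle transversal | $k$ versus $k^{1+\delta}$ | $\Omega(k^{1-\varepsilon}n)$ | AL | Theorem 4 |

*Table 1. One-pass bounds for fixed $\varepsilon$ and a suitable $\delta=\delta(\varepsilon)>0$.*

**Observation 7** (see [11])**.** *One pass and $O(kn\log n)$ bits suffice to decide whether the treewidth, pathwidth, treedepth or vertex integrity is at most $k$.*

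*Proof.* By (1), a yes-instance has treewidth at most $k$ and hence at most $kn$ edges. We reject if more edges arrive. Otherwise we have stored the whole graph. ∎

For deletion distances, we run a local-ratio argument [8] with degree-proportional weights [7] on the stored edges.

*Proof of Theorem 3.* If $\varepsilon<1/n$ we store the graph, so assume otherwise. Let $D=\lceil16c/\varepsilon\rceil$ and $R=\lceil8n/\varepsilon\rceil$. Each vertex has an integer *charge*, initially 0. Let $P$ be the set of vertices of charge at least $R$. We store exactly the edges seen so far that avoid $P$.

After each edge, we repeat the following step for as long as the stored graph has a nonempty subgraph $J$ of minimum degree at least $D$. We add $\deg_J(v)$ to the charge of each $v\in V(J)$, and then update $P$ and the stored graph. This loop terminates because charges grow and never exceed $R+n$. It leaves fewer than $Dn$ stored edges, which gives the memory bound.

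At the end the stored graph is $G-P$. We output $P$ together with a minimum solution for $G-P$.

Let $O$ be a minimum solution for $G$. Since $\mathcal H$ is hereditary, the output has size at most $|P|+|O\setminus P|$. For each subgraph $J$ that was used, $J-O$ has at most $c|V(J)|\le(\varepsilon/8)|E(J)|$ edges. Thus $O$ receives at least a $1/\lambda$ fraction of the charge of that step, where $\lambda=2/(1-\varepsilon/8)$. Writing $\mathrm{ch}$ for total charge, we obtain

$$R|P|\le \mathrm{ch}(V)-\mathrm{ch}(O\setminus P)\le\lambda\,\mathrm{ch}(O\cap P)+(\lambda-1)\,\mathrm{ch}(O\setminus P).$$

Every charge is at most $(1+\varepsilon/8)R$. Therefore $|P|+|O\setminus P|\le(1+\varepsilon/8)\lambda|O|\le(2+\varepsilon)|O|$. ∎

## 4 Lower Bounds for Width Parameters

Alice will store her bits in the matchings of a dense bipartite graph. Each matching has a small vertex set whose deletion removes all other edges on one side of that matching. Bob will join several copies of this graph through one of the matchings. If $\theta=0$, few of his connections work, and a small deletion separates the copies. If $\theta=1$, they all work, and the width is large.

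### 4.1 Dense matching-contractors

**Lemma 8.** *For every $\beta\in(0,1)$ there is a $\gamma\in(0,\beta]$ such that the following holds for all sufficiently large $h$. There is a bipartite graph with sides $A,B$ and at most $h$ vertices, whose edges are partitioned into matchings $M_1,\dots,M_T$ of $2\kappa$ edges each. Moreover, there are sets $Z_1,\dots,Z_T\subseteq A$ such that:*

1. *if $b\in B$ is covered by $M_t$ and $ab$ is an edge outside $M_t$, then $a\in Z_t$;*
2. *$|Z_t|\le\kappa h^{-\gamma}$ for all $t$;*
3. *$T\kappa\ge h^{2-\beta}$ and $\kappa\ge h^{1-\beta}$.*

*Proof.* Let $q=\lceil32^{2/\beta}\rceil$, and let $d$ be the largest integer with $2(2q)^d\le h$. Take $A=[q]^d$ and $B=[2q]^d$ as disjoint vertex sets.

Choose a maximal set $C\subseteq[q]^d$ of *centres* that pairwise differ in more than $\beta d/2$ coordinates. A Hamming ball of radius $\beta d/2$ has at most $2^dq^{\beta d/2}$ points, so $|C|\ge 2^{-d}q^{(1-\beta/2)d}$.

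Let $e(\rho)$ be the number of pairs $(z,a)\in C\times A$ with $\|a-z\|^2=\rho$, in the Euclidean norm. Squared distances are nonnegative integers below $L=dq^2$. Fix a value $\rho$ that maximizes $e(\rho)2^{-\rho/q^2}$, and write $e=e(\rho)$. Comparing $\rho$ with the most frequent squared distance gives

$$e\ \ge\ 2^{-d}|C|q^d/L\ \ge\ 8^dq^{(2-\beta)d}/L.\tag{2}$$

For $z\in C$, define

$$M_z=\{(a,\,a+z)\in A\times B:\|a-z\|^2=\rho\},\qquad Z_z=\{a\in A:\|a-z\|^2\le\rho-\beta d/2\}.$$

Each $M_z$ is a matching. An edge $(a,b)$ determines its centre $b-a$, so the matchings are disjoint, and together they have $e$ edges.

We first check property 1. Suppose that $b=a+z=\tilde a+\tilde z$, where $(a,b)\in M_z$, $(\tilde a,b)\in M_{\tilde z}$ and $\tilde z\ne z$. Put $u=a-z$ and $v=z-\tilde z=\tilde a-a$. Then $\tilde a-\tilde z=u+2v$. From $\|u+2v\|^2=\rho=\|u\|^2$ we get $\langle u,v\rangle=-\|v\|^2$. Hence

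$$\|\tilde a-z\|^2=\|u+v\|^2=\rho-\|v\|^2\le\rho-\beta d/2,$$

so $\tilde a\in Z_z$. This property is preserved when edges are deleted.

Next we bound the sets $Z_z$. By the choice of $\rho$, every $\rho'\le\rho-\beta d/2$ has $e(\rho')\le e\,2^{-\beta d/(2q^2)}$. With $\alpha=2^{\beta d/(2q^2)}/(2L)$, it follows that $\sum_z|Z_z|\le e/(2\alpha)$.

Discard the centres with $|M_z|<\alpha|Z_z|$, which carry at most $e/2$ edges. Also discard those with $|M_z|\le1$, which carry at most $q^d\le e/4$ edges for large $d$. Group the remaining centres by $\lfloor\log|M_z|\rfloor$. There are at most $L$ groups, so one of them carries at least $e/(4L)$ edges. Keep only this group. For some power of two $\kappa$, its $T$ matchings have sizes in $[2\kappa,4\kappa)$. Trim each of them to exactly $2\kappa$ edges. Then

$$T\kappa\ge e/(16L)\qquad\text{and}\qquad|Z_z|\le4\kappa/\alpha.$$

Since $h=\Theta((2q)^d)$, we have $h^{2-\beta}=O(4^dq^{(2-\beta)d})$. So (2) gives $T\kappa\ge h^{2-\beta}$ for large $h$, and $T\le h$ gives $\kappa\ge h^{1-\beta}$. Finally, $\alpha$ grows exponentially in $d$, so $\alpha/4\ge h^\gamma$ for a sufficiently small constant $\gamma>0$. ∎

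### 4.2 The complexity of Hidden-Or

We say that $\mu_0$ and $\mu_1$ *agree to order $r$* if they have the same marginal on every set of at most $r$ coordinates. Such distributions can still differ greatly in how often they produce the zero string.

**Lemma 9.** *Let $r\ge1$ and $Q\ge2$ be integers, and let $m=rQ$. There are distributions $\mu_0,\mu_1$ on $\{0,1\}^m$ that agree to order $r$ and satisfy*

$$\Pr_{y\sim\mu_0}[y\ne0]\le\frac{2^r}{Q-1},\qquad\Pr_{y\sim\mu_1}[y\ne0]=1.$$

*Proof.* Let $Y=\{0,1,Q,2Q,\dots,rQ\}$, and put $\omega_a=\prod_{b\in Y\setminus\{a\}}(a-b)^{-1}$ for $a\in Y$. The sum $\sum_a\omega_ap(a)$ is the coefficient of degree $r+1$ in the Lagrange interpolant of $p$ on $Y$. It therefore vanishes for every polynomial $p$ of degree at most $r$. In particular, the positive and negative parts of $\omega$ have equal mass.

The numbers $\omega_0$ and $\omega_1$ have opposite signs. Normalize the part containing $0$ to a distribution $\nu_0$, and the other part to a distribution $\nu_1$. These have the same first $r$ moments, and $\nu_1(0)=0$. Direct calculation gives

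$$|\omega_0|=\frac1{r!\,Q^r},\qquad|\omega_{jQ}|=\binom rj\frac{|\omega_0|}{jQ-1}\quad(1\le j\le r).$$

Hence $1-\nu_0(0)\le2^r/(Q-1)$.

To sample from $\mu_\theta$, draw $a\sim\nu_\theta$ and take a uniform string with $a$ ones. Given $a$, any $j\le r$ specified coordinates are all ones with probability $\binom aj/\binom mj$. This is a polynomial of degree $j$ in $a$, so its mean does not depend on $\theta$. By inclusion–exclusion, the marginals agree. ∎

**Lemma 10.** *Suppose that $\mu_0$ and $\mu_1$ agree to order $r$. If a public-coin protocol with an $s$-bit message solves Hidden-Or with probability at least $3/5$ for both values of $\theta$, then*

$$\frac s\tau+1\ \ge\ \frac{\kappa}{40m}\,(20gN)^{-2/r}.$$

*Proof.* Fix the coins so that the protocol succeeds with probability at least $3/5$ for uniform $\theta$. Then Bob's views for $\theta=0$ and $\theta=1$ have total variation distance at least $1/5$.

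Put $c=10(s/\tau+1)$ and $\xi=2mc/\kappa$. The claim is equivalent to $\xi\ge\frac12(20gN)^{-2/r}$, so we may assume that $\xi\le1/2$.

We first discard the inputs about which the message says too much. Let $\Pi$ be the message, and let $x^t=(x^{t,1},\dots,x^{t,g})$. Let $\phi_{\Pi,t}$ be the density of $x^t$ given $\Pi$, relative to the uniform distribution. Since the $x^t$ are independent,

$$\mathbb E\big[\log\phi_{\Pi,t}(x^t)\big]=\frac1\tau\sum_tI(x^t;\Pi)\le \frac s\tau .$$

The negative part of this logarithm has mean at most 1, because $-a\log a\le1$ for $a>0$. By Markov's inequality, $\phi_{\Pi,t}(x^t)>2^c$ holds with probability at most $1/10$.

Now fix $\Pi$ and $t$. Let $f$ equal $\phi_{\Pi,t}$ where that is at most $2^c$, and 0 elsewhere. Then $f$ is the density of a measure of mass at most 1. Order Bob's $gN$ tuples. For $0\le p\le gN$, let $\mathcal D_p$ be the measure on his tuples and masks that arises when $x^t$ has density $f$, the first $p$ strings $y_{i,j}$ come from $\mu_1$, and the others come from $\mu_0$. We claim that

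$$\|\mathcal D_p-\mathcal D_{p-1}\|_1\le4\xi^{r/2}.\tag{3}$$

To prove (3), fix all tuples except the $p$-th, which we call $I$. In the string that $I$ reads, let $F$ be the set of coordinates that no other tuple uses. Then $|F|\ge\kappa/2$, and $I$ is a uniform ordered $m$-tuple of distinct elements of $F$.

Reveal the restriction $u$ of $x^t$ to the coordinates outside $F$. This cannot decrease the distance. The other masks are functions of $u$ and of independent noise that has the same law in both measures, so they can be ignored. Let $f_u:\{0,1\}^F\to[0,2^c]$ be the restriction of $f$. For uniform $u$, the mean of $\mathbb E f_u$ is at most 1.

For $S\subseteq[m]$, let $I_S$ be the set of entries of $I$ at the positions in $S$. Given $u$ and $I$, the density of the $p$-th mask has Fourier coefficient

$$\widehat{f_u}(I_S)\cdot\mathbb E_y(-1)^{\sum_{\ell\in S}y_\ell}$$

at $S$. The second factor is the same under $\mu_0$ and $\mu_1$ if $|S|\le r$, and otherwise it differs by at most 2. By Cauchy–Schwarz and Parseval, the distance is at most the mean, over uniform $u$, of

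$$2\Big(\sum_{|S|>r}\mathbb E_I\,\widehat{f_u}(I_S)^2\Big)^{1/2}.\tag{4}$$

Apply Proposition 5 with $\zeta=1/c$. Since $f_u^{1+\zeta}\le2f_u$, for every $\ell$ we get

$$\sum_{S'\subseteq F,\ |S'|=\ell}\widehat{f_u}(S')^2\le c^\ell\,(2\,\mathbb Ef_u)^{2/(1+\zeta)}.$$

If $|S|=\ell$, then $I_S$ is a uniform $\ell$-subset of $F$. Also $\binom m\ell/\binom{|F|}\ell\le(2m/\kappa)^\ell$. So (4) is at most

$$2\Big(\sum_{\ell>r}\xi^\ell\Big)^{1/2}(2\,\mathbb Ef_u)^{1/(1+\zeta)}\le2\,\xi^{r/2}\,(2\,\mathbb Ef_u)^{1/(1+\zeta)}.$$

By concavity, the last factor has mean at most 2 over $u$. This proves (3).

Sum (3) over $p$, average over $\Pi$ and $t$, and add back the discarded mass. Bob's two views then have total variation distance at most $1/10+2gN\xi^{r/2}$. This is at least $1/5$, so $\xi\ge(20gN)^{-2/r}$. ∎

### 4.3 The reduction

Fix $\varepsilon\in(0,1)$ and let $\beta=\varepsilon/5$. Hidden constants may depend on $\varepsilon$. For large $h$, take $\gamma$, $\kappa$, $T$ and the graph of Lemma 8, and set

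$$r=\lceil4/\beta\rceil,\quad Q=\lceil h^{\gamma/4}\rceil,\quad m=rQ,\quad\eta=\frac{2^r}{Q-1},\quad g=\Big\lceil\frac{h^{1+\gamma/2}}\kappa\Big\rceil.$$

Since $h^{1-\beta}\le\kappa\le h$, we have $g\le h^{2\beta}=o(\kappa/m)$. Let $N$ be the largest multiple of $g$ that is at most $\kappa/(2m)$. Then $N=\Theta(\kappa h^{-\gamma/4})$ and $\eta=\Theta(h^{-\gamma/4})$. For large $h$, this gives

$$gN=\Theta(h^{1+\gamma/4}),\qquad\eta gN=\Theta(h),\qquad|Z_t|\le\eta N.\tag{5}$$

For $n\ge3gh$, let $K=\lfloor n/(3gh)\rfloor$. Consider Hidden-Or with $\tau=KT$ and the distributions of Lemma 9. We write its indices as pairs $(p,t)\in[K]\times[T]$. The players build a graph $G$, which we call the 'Switchboard' construction.

*Alice's part.* Alice takes $K$ batches, each consisting of $g$ disjoint copies of the graph of Lemma 8. Name the edges of $M_t$ as $e_t(\ell,0)$ and $e_t(\ell,1)$ for $\ell\in[\kappa]$. In copy $i$ of batch $p$, she keeps $e_t(\ell,x^{(p,t),i}_\ell)$ and omits the other edge of the pair. She does this for all $t$ and $\ell$. In addition, each of her vertices $v$ is joined to a new vertex $v'$, its *port*.

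*Bob's part.* Let $(p,t)$ be Bob's index. He works only in batch $p$, and from now on "copy $i$" refers to that batch. For each $i\in[g]$ and $j\in[N]$, he adds a *selector* vertex $\sigma_{i,j}$. For each entry $\ell$ of $I_{i,j}$, with corresponding mask bit $w$, he joins $\sigma_{i,j}$ to the port of the $B$-endpoint of $e_t(\ell,1\oplus w)$ in copy $i$. We say that $\sigma_{i,j}$ *selects* this edge.

The *target* of $\sigma_{i,j}$ is $i$, and its *home* is the element of $[g]$ congruent to $j$ modulo $g$. Each combination of home and target has exactly $N/g$ selectors. For each $i\in[g]$, Bob takes the selectors with home $i$ together with the ports of all $A$-vertices of copy $i$. On this set he places an expander from Proposition 6, the *hub* $H_i$.

The graph has at most $2Kgh+gN\le n$ vertices, and we pad it with isolated vertices. Alice can produce the adjacency lists of her own vertices. Bob can produce those of the ports and selectors, because the edges $vv'$ do not depend on the input. A one-pass AL algorithm therefore gives a one-way protocol whose message is the memory state.

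A selected edge is present exactly when the corresponding bit of $y_{i,j}$ is 1. Call a selector *active* if one of its selected edges is present, that is, if $y_{i,j}\ne0$.

**Lemma 11.** *If $\theta=0$, then with probability at least $19/20$ the 'Switchboard' graph has vertex integrity $O(h)$.*

*Proof.* By Lemma 9 and Markov's inequality, with probability at least $19/20$ there are at most $20\eta gN$ active selectors. Let $S_0$ consist of these selectors and of the set $Z_t$ in each of the $g$ copies. By (5), $|S_0|\le21\eta gN=O(h)$.

Let $\sigma$ be an inactive selector, and let $b$ be the $B$-endpoint of an edge that it selects. That edge is absent. By property 1 of Lemma 8, all other neighbours of $b$ in $A$ lie in $Z_t$. The tuples are disjoint and $M_t$ is a matching, so no other selector is adjacent to $b'$. Hence $\sigma,b',b$ is a pendant path at $\sigma$ in $G-S_0$.

Assign each inactive selector and its pendant paths to its home. Assign all other remaining vertices and ports of copy $i$ to $i$. No edge of $G-S_0$ joins vertices that are assigned to different indices. Each index receives at most $2h+N(2m+1)\le4h$ vertices. The components in the other batches have at most $2h$ vertices. ∎

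**Lemma 12.** *If $\theta=1$, then the 'Switchboard' graph has mim-width $\Omega(gN)$.*

*Proof.* By Lemma 9, every selector $\sigma$ is active. Choose one present edge $ab$ that it selects, with $a\in A$. Call the path $\sigma,b',b,a,a'$ the *link* of $\sigma$. It joins the hub of the home of $\sigma$ to the hub of its target. Since $M_t$ is a matching, the links are vertex-disjoint.

Call a link *spoiled* if $a\in Z_t$. By (5), at most $\eta gN$ links are spoiled. Let $G^*$ be the subgraph of $G$ induced by the hubs and the unspoiled links. It contains no vertex of $Z_t$, and all its $B$-vertices are covered by $M_t$. By property 1 of Lemma 8, its only edges between $A$ and $B$ are link edges. So $G^*$ has maximum degree at most $\Delta$.

Take any branch decomposition of $G$. Since the tree has maximum degree 3, one of its cuts has at least a third of the selectors on each side. Let $M$ be a maximal matching among the edges of $G^*$ that cross this cut, and let $S$ be its set of endpoints. Every component of $G^*-S$ lies on one side of the cut.

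Let the *core* of $H_i$ be a largest component of $H_i-S$. Let $S'$ consist of $S$ and all hub vertices outside the cores. By the remark after Proposition 6, $|S'|\le4\Delta|S|$. Call a selector *good* if its link is unspoiled and avoids $S'$. The link of a good selector lies in $G^*-S$ and joins the core of its home to the core of its target. At most $4\Delta|S|+\eta gN$ selectors are not good.

Choose selectors $\sigma_1$ and $\sigma_2$ uniformly and independently. Then choose $\sigma_3$ uniformly among the selectors that have the home of $\sigma_1$ and the target of $\sigma_2$. Each of the three is uniformly distributed. If all three are good, then their links and the cores connect $\sigma_1$ to $\sigma_2$ in $G^*-S$. But $\sigma_1$ and $\sigma_2$ lie on different sides of the cut with probability at least $4/9$. By the union bound,

$$4\Delta|S|+\eta gN\ge\tfrac4{27}\,gN.$$

Since $\eta=o(1)$, we get $|M|=\Omega(gN)$. The degree bound lets us greedily pick at least $|M|/(2\Delta)$ edges of $M$ that form an induced matching in $G^*$, and thus in $G$. All of them cross the cut. ∎

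We can now combine these lemmas.

*Proof of Theorem 1.* Let $C_0\ge1$ be a constant such that Lemma 11 gives vertex integrity at most $C_0h$, and put $h=\lfloor k/C_0\rfloor$. For large $k$ we have $n\ge k^{1+\varepsilon}\ge3h^{1+2\beta}\ge3gh$, so the construction is defined. By Lemma 12 and (5), if $\theta=1$ then the mim-width is at least $k^{1+\delta}$ for $\delta=\gamma/5$.

An algorithm with $s$ bits of memory therefore solves Hidden-Or with probability at least $\frac{19}{20}\cdot\frac23>\frac35$ for both values of $\theta$. For large $h$ we have $m\le h^\beta$. We also have $20gN\le h^2$, so $(20gN)^{-2/r}\ge h^{-\beta}$. Lemma 10 now gives $s/\tau+1\ge\kappa h^{-2\beta}/40$, and the right-hand side tends to infinity. Since $K=\Omega(n/h^{1+2\beta})$ and $T\kappa\ge h^{2-\beta}$, we conclude that

$$s=\Omega\big(KT\kappa h^{-2\beta}\big)=\Omega\big(nh^{1-5\beta}\big)=\Omega\big(k^{1-\varepsilon}n\big).\qquad∎$$

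*Proof of Corollary 2.* We may assume that $\varepsilon<1$. Apply Theorem 1 with $\varepsilon/2$, let $\delta'$ be the resulting exponent, and take $k=\lfloor n^{1/(1+\varepsilon/2)}\rfloor$. By (1), each listed parameter is at most $k$ in one case and at least $k^{1+\delta'}-1$ in the other. For large $n$, an $n^{\delta'/2}$-approximation distinguishes the two cases. It therefore uses $\Omega(k^{1-\varepsilon/2}n)=\Omega(n^{2-\varepsilon})$ bits. ∎

## 5 Odd Cycle Transversal

A change to Bob's part closes every link into an odd cycle.

*Proof of Theorem 4.* Take the 'Switchboard' construction with the parameters from the proof of Theorem 1, and omit the hub edges. Instead, Bob joins each selector with target $i$ to the ports of all $A$-vertices of copy $i$. The players can still produce an AL stream.

If $\theta=1$, then each link $\sigma,b',b,a,a'$ forms a cycle of length 5. This gives $gN\ge k^{1+\delta}$ vertex-disjoint odd cycles.

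If $\theta=0$, take the set $S_0$ from the proof of Lemma 11. It has size at most $k$ with probability at least $19/20$. In $G-S_0$, the paths $\sigma,b',b$ at inactive selectors are again pendant, so their vertices $b'$ and $b$ lie on no cycle. Remove these vertices. Colour the $A$-vertices, the ports of $B$-vertices and the selectors with 0. Colour the $B$-vertices and the ports of $A$-vertices with 1. This colouring is proper, so $S_0$ is an odd cycle transversal.

The memory bound follows from Lemma 10 exactly as in the proof of Theorem 1. ∎

## 6 Conclusion

We showed that in one pass, approximating treewidth takes almost as much memory as storing the graph. The same holds for every parameter between mim-width and vertex integrity, and for the deletion distance to bipartite graphs. Deletion distances to sparse hereditary classes can be approximated in near-linear memory.

We leave three questions open:

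- How many passes are needed to approximate treewidth within a constant factor in $n\,\mathrm{polylog}\,n$ bits?
- What is the best one-pass ratio for treewidth in $n\,\mathrm{polylog}\,n$ bits? Corollary 2 shows that it is polynomial in $n$, but it does not determine the exponent.
- For a constant approximation factor, can the loss of $k^\varepsilon$ in Theorem 1 be reduced to $\mathrm{polylog}\,k$?
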